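\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\I}{\mathrm I}
\newcommand{\T}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\tO}{\widetilde O}
\newcommand{\hX}{\widehat X}
\newcommand{\tY}{\widetilde Y}

\title{A Short Proof of Adaptive Minimaxity in Matrix Denoising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $m\times n$ matrix is observed in additive i.i.d.\ noise with Fisher
information $\I_W$. Montanari, Ruan and Yan showed that, for low-rank
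incoherent signals, the minimax risk in operator norm is asymptotically
$\sqrt{(m\vee n)/\I_W}$, and that it can be attained without knowing the noise
density. We give a short, self-contained proof. The score is fitted by linear
least squares, the data are padded to a square, and the error of singular value
shrinkage is read off from one tridiagonal operator. No density estimates,
local laws or singular vector perturbation bounds are needed.

The upper bound turns out not to require the rank constraint. This settles the
risk in the rank-unconstrained class, which those authors left open.
\end{abstract}

\section{Introduction and main result}

We wish to recover $X\in\R^{m\times n}$ from
\begin{equation}
Y=X+W,
\end{equation}
where the entries of $W$ are i.i.d.\ with an unknown density $p_W$. The loss is
the operator norm $\|\cdot\|$. We write $N=m\vee n$, and we also use $W$ for a
single noise variable. The assumptions on the noise are:
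\begin{itemize}
\item[\textsf{A0.}] $p_W$ is absolutely continuous and
$\I_W=\int (p_W')^2/p_W<\infty$.
\item[\textsf{A1.}] $\E W=0$ and $\E W^2<\infty$.
\end{itemize}

Montanari, Ruan and Yan \cite{MRY} found the sharp minimax risk for this
problem. Their estimator passes each entry through an estimate of the score
$-p_W'/p_W$, which brings the effective noise variance down to $1/\I_W$, and
then shrinks singular values.

For square matrices there is a simple reason for the resulting constant. Scale
the noise to have variance $1/N$. A signal component of strength $\theta>1$
produces a singular value near $\theta+1/\theta$, and the sine of the angle
between the true and observed singular vectors is near $1/\theta$. Shrinking
that singular value back to $\theta$ leaves an error of
$\theta\cdot(1/\theta)=1$. A component with $\theta\le1$ is lost, which also
costs at most $1$. The difficulty is to make this uniform over signals, with a
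score learned from the same data. Our aim is to do so by elementary means.

With $\odot$ the entrywise product, let
\begin{equation}
\cG_{m,n}(M,\eta)=\big\{X\in\R^{m\times n}:\ \|X\|\le M\sqrt N,\ \
\|X\odot X\|\le MN^{1/2-\eta}\big\}.
\end{equation}
The class $\cF_{m,n}(r,M,\eta)$ of \cite{MRY} consists of those
$X\in\cG_{m,n}(M,\eta)$ that have rank at most $r$, rows of Euclidean norm at
most $Mn^{1/2-\eta}$, and columns of norm at most $Mm^{1/2-\eta}$. Omitting the
rank condition gives their class $\cF_{m,n}(M,\eta)$.

\begin{theorem}\label{thm:upper}
There are estimators $\hX:\R^{m\times n}\to\R^{m\times n}$, depending only on
$m$ and $n$, with the following property. For every $p_W$ satisfying
\textsf{A0} and \textsf{A1} and all $M,\eta>0$, as $N\to\infty$,
\begin{equation}
\sup_{X\in\cG_{m,n}(M,\eta)}\E\|\hX(Y)-X\|
\le\frac{\sqrt m\vee\sqrt n}{\sqrt{\I_W}}+o(\sqrt N).
\end{equation}
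\end{theorem}

The matching lower bound holds even when $p_W$ is known.

\begin{theorem}\label{thm:lower}
Assume \textsf{A0}. Let $r\ge1$, $\eta\le1/2$, $\tau\ge1$ and
$M\ge\tau^2\sqrt{N/(m\wedge n)}$. Then
\begin{equation}
\inf_{\hX}\sup_{X\in\cF_{m,n}(r,M,\eta)}\E\|\hX(Y)-X\|
\ge\sqrt N\,\Big\{\big(\I_W+\pi^2/\tau^2\big)^{-1/2}-2\tau N^{-1/4}\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
These statements contain all three theorems of \cite[Section 1]{MRY}.
Theorem~\ref{thm:upper} gives both of their upper bounds, without assuming
$p_W\in C^3$, bounded derivatives, or $m\asymp n$. If $m/n\to\gamma$, take
$\tau^2=M/(2\sqrt{\gamma\vee\gamma^{-1}})$ in Theorem~\ref{thm:lower}, for $M$
large. The limit inferior of the minimax risk divided by $(mn)^{1/4}$ is then at
least $(\gamma^{1/4}\vee\gamma^{-1/4})\I_W^{-1/2}-O(1/M)$, which is their lower
bound.

On $\cF_{m,n}(M,\eta)$ their upper bound is $(\sqrt m+\sqrt n)/\sqrt{\I_W}$, and
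they ask how to close the gap. Theorem~\ref{thm:upper} shows that the lower
bound is the correct one.
\end{remark}

\begin{remark}
Two conditions above are implicit in \cite{MRY}, and neither can be dropped. If
$\eta>1/2$, the row condition forces $\|X\|=o(\sqrt N)$, so the zero estimator
beats the lower bound.

The condition $\E W=0$ is used in their proofs. To see that it is needed, let
$m=n$ and $\eta<1/2$, and suppose one estimator met the upper bound for every
translate $p_W(\cdot-\mu)$. Let $R_n(\mu,t)$ be its risk at the matrix with all
entries $t/\sqrt n$, divided by $\sqrt n$ and capped at $2M$. The pairs
$(\mu,M)$ and $(\mu+2M/\sqrt n,-M)$ generate the same data, so their values of
$R_n$ add up to at least $2M$. Integrating over $\mu\in[0,1]$ and applying
Fatou's lemma gives $\I_W^{-1/2}\ge M$, which fails for large $M$.
\end{remark}

Section~\ref{sec:related} discusses earlier work and
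Section~\ref{sec:construction} defines the estimator. We prove the lower bound
in Section~\ref{sec:lower}. Section~\ref{sec:upper} derives the upper bound from
three lemmas, each proved in a short appendix.

\section{Related work}\label{sec:related}

The only earlier proof we know is that of \cite{MRY}. From it we keep the
two-stage design, the use of the sample mean as a correction, and the rank-one
signals in the lower bound. That proof needs uniform bounds on kernel estimates
of $p_W$ and $p_W'$. It then adapts the outlier analysis of \cite{BGN}, using an
isotropic local law \cite{BEKYY} and a fourth-moment graph expansion, and
develops perturbation bounds to handle repeated singular values. Its lower bound
rests on Le Cam's Gaussian approximation of posteriors. None of these steps
appears here. We do not revisit the results of \cite{MRY} on singular subspaces.

Transforming the entries by a known score goes back to \cite{LKZ,PWBM}; see
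\cite{JCL,Feldman} for rectangular models. Estimating a score through
integration by parts is also an established idea \cite{Beran,Cox,Hyv}. Our
shrinker is the one derived for square matrices by Gavish and Donoho \cite{GD}.
Leeb \cite{Leeb} found the optimal rule for other aspect ratios.

Outliers of spiked matrices are described in \cite{BBP,BGN,Ding} for fixed rank,
and in \cite{Huang,Shmalo} for growing rank. We use none of these theorems, but
Lemma~\ref{lem:shrink} has clear ancestors. Bloemendal and Vir\'ag \cite{BV}
study Gaussian spiked models in tridiagonal form. Noiry \cite{Noiry} recovers
outliers from the spectral measure in the direction of the spike. Collins,
Hasebe and Sakuma \cite{CHS} obtain discrete spectra of polynomials in random
and low-rank matrices from moments. Our count of walks is a version of the
encoding of F\"uredi and Koml\'os \cite{FK}, and our lower bound uses the van
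Trees inequality \cite{GL}.

Three observations let these tools give a short proof. Padding with artificial
noise removes the aspect ratio at no cost in worst-case risk. The bound on
$X\odot X$ forces an effective rank of $o(\sqrt N)$, small enough for a second
moment argument. Finally, the entire error matrix can be compared with a
tridiagonal model, so individual singular vectors never have to be identified.

\section{Construction of the adaptive estimator}\label{sec:construction}

Fix an enumeration $\phi_1,\phi_2,\dots$ of the functions $\cos(tw)/(1+t^2)$ and
$\sin(tw)/(1+t^2)$ of $w$, where $t$ ranges over the positive rationals. They
and their first two derivatives are bounded by $1$. Let $K=\lceil\log(2N)\rceil$
and $\phi=(\phi_1,\dots,\phi_K)^\T$. For a probability measure $\mu$ on $\R$,
put
\begin{equation}\label{eq:fit}
\begin{gathered}
a(\mu)=\int\phi'\,d\mu,\qquad \Sigma(\mu)=\operatorname{Cov}_\mu(\phi),\qquad
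\beta(\mu)=\big(\Sigma(\mu)+K^{-1}\Id\big)^{-1}a(\mu),\\
\I(\mu)=a(\mu)^\T\beta(\mu)+K^{-1},\qquad \alpha(\mu)=\beta(\mu)/\I(\mu).
\end{gathered}
\end{equation}
For $B\in\R^{m\times n}$, let $\overline B$ be its average entry and
$C(B)=B-\overline B\one$, where $\one$ is the $m\times n$ matrix of ones.
Finally, define the odd function
\begin{equation}
h(y)=\begin{cases}
\text{the solution $w$ of $w+1/w=y$ with $|w|>1$},&|y|>2,\\
0,&|y|\le2.
\end{cases}
\end{equation}
The estimator is computed in four steps.
\begin{enumerate}
\item Let $\hat\mu$ be the empirical distribution of the entries of $Y$. Set
$\hat g=\alpha(\hat\mu)^\T\phi$ and $\hat\I=\I(\hat\mu)$.
\item Apply $\hat g$ entrywise and restore the mean:
$\tY=C(\hat g(Y))+\overline Y\one$.
\item Form the $N\times N$ matrix $A$ whose upper left $m\times n$ block is
$(\hat\I/N)^{1/2}\,\tY$. Fill the other entries with independent fair signs
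divided by $\sqrt N$.
\item Apply $h$ to the singular values of $A$, obtaining $h(A)$. Return the
upper left $m\times n$ block $\hX$ of $(N/\hat\I)^{1/2}h(A)$.
\end{enumerate}

\begin{remark}
The procedure takes one linear solve and one singular value decomposition. It is
randomized when $m\ne n$. We prove Theorem~\ref{thm:upper} for this version.
Averaging over the signs gives a function of $Y$ alone, and by convexity its
risk is no larger.
\end{remark}

\section{Proof of Theorem \ref{thm:lower} (lower bound)}\label{sec:lower}

After transposing, we may assume $m=N$. Let $v=(1,\dots,1)^\T/\sqrt n\in\R^n$
and $X=xv^\T$ with $x\in[-\tau,\tau]^m$. Then $\|X\|\le\tau\sqrt m$. The row
norms, the column norms and $\|X\odot X\|$ are all at most
$\tau^2\sqrt{m/n}\le M$. Hence $X\in\cF_{m,n}(r,M,\eta)$. Given any estimator
$\hX$, let $\hat x$ be $\hX v$ with its coordinates clipped to $[-\tau,\tau]$.
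Then $\|\hX-X\|\ge\|\hat x-x\|_2$.

Draw the $x_i$ independently from the density $\tau^{-1}\cos^2(\pi t/2\tau)$ on
$[-\tau,\tau]$, which has Fisher information $\pi^2/\tau^2$. Let $Y_i$ be the
$i$th row of $Y$, and $q(t,y)$ the joint density of $(x_1,Y_1)$. It is
absolutely continuous in $t$ and vanishes at $t=\pm\tau$. Integration by parts
in $t$, and independence of the centered terms in $\partial_t\log q$, give
respectively
\[
\E\big[(\E[x_1|Y_1]-x_1)\,\partial_t\log q\big]=1,\qquad
\E(\partial_t\log q)^2=\I_W+\pi^2/\tau^2 .
\]
By Cauchy--Schwarz we get the van Trees inequality
\begin{equation}
\nu:=\E\Var(x_1|Y_1)\ge(\I_W+\pi^2/\tau^2)^{-1}.
\end{equation}

Put $L=\|\hat x-x\|_2^2/m$ and $V=m^{-1}\sum_i\Var(x_i|Y_i)$, so that
$\E[L|Y]\ge V$. Conditionally on $Y$, $L$ is an average of $m$ independent
variables in $[0,4\tau^2]$. Also, $V$ is an average of $m$ i.i.d.\ variables in
$[0,\tau^2]$ with mean $\nu$. Therefore $\xi=|L-\E[L|Y]|+|V-\nu|$ satisfies
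$\E\xi\le3\tau^2/\sqrt m$. Since $L+\xi\ge\nu$,
\[
\E\sqrt L\ge\sqrt\nu-\E\sqrt\xi\ge\sqrt\nu-2\tau m^{-1/4}.
\]
The worst-case risk is at least the Bayes risk, which is at least
$\sqrt m\,\E\sqrt L$. \qed

\section{Proof of Theorem \ref{thm:upper} (upper bound)}\label{sec:upper}

\subsection{Notation}

Fix $p_W$, $M$ and $\eta$. Decreasing $\eta$ enlarges the class, so we assume
$\eta\le1/2$. It suffices to bound the risk along an arbitrary sequence of
matrices $X\in\cG_{m,n}(M,\eta)$ with $N\to\infty$. The symbol $\tO$ hides
constants and fixed powers of $\log N$. For matrices, $o(1)$ and $o_P(1)$ refer
to the operator norm, and $\|B\|_{L^q}=(\E\|B\|^q)^{1/q}$.

Testing $X\odot X$ against all-ones vectors and coordinate vectors shows that
$\|X\|_F^2\le\sqrt{mn}\,\|X\odot X\|$, and that every row and column of $X$ has
squared norm at most $\sqrt N\|X\odot X\|$. By Cauchy--Schwarz and $mn\ge N$,
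\begin{equation}\label{eq:small}
\|X\|_F^2\le MN^{3/2-\eta},\qquad
\max\Big\{\frac1{mn}\sum_{i,j}|X_{ij}|,\ \max_i\frac1N\sum_j|X_{ij}|,\
\max_j\frac1N\sum_i|X_{ij}|\Big\}\le\sqrt M N^{-\eta/2}.
\end{equation}

For a matrix $B$, padded with zeros to size $N\times N$ if necessary, write
$\cD(B)=\left(\begin{smallmatrix}0&B\\B^\T&0\end{smallmatrix}\right)$. Then
$\|\cD(B)\|=\|B\|$. Functions of symmetric matrices are applied to eigenvalues;
since $h$ is odd, $h(\cD(A))=\cD(h(A))$. Functions of $Y$ are always applied
entrywise, and we set $Z_f=f(Y)-\E f(Y)$.

Let $e_0,e_1,\dots$ be the standard basis of $\ell^2$, and define $J$ by
$Je_j=e_{j-1}+e_{j+1}$ with $e_{-1}=0$. Then $c_k=\langle e_0,J^ke_0\rangle$ is
the number of balanced bracket words of length $k$.

\subsection{Proof outline and key lemmas}

The first lemma says that steps 1 and 2 produce the signal plus independent
noise of variance about $1/\I_W$. It is proved in Appendix~\ref{app:score}.

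\begin{lemma}\label{lem:score}
There are deterministic functions $g=g_N$ with
$\|g\|_\infty+\|g'\|_\infty=\tO(1)$ and $\Var g(W)\to1/\I_W$ such that
\[
\E\|\tY-X-Z_g\|=o(\sqrt N),\qquad \E\big|\hat\I^{-1/2}-\I_W^{-1/2}\big|\to0 .
\]
\end{lemma}

The second lemma is all the random matrix theory we need. It is proved in
Appendix~\ref{app:walks}, independently of the other two.

\begin{lemma}\label{lem:walks}
Let $Z$ be a sequence of symmetric $2N\times2N$ random matrices with zero
diagonal and independent centered entries above it. Suppose
$|Z_{ij}|\le b=\tO(N^{-1/2})$ and $\max_i\sum_j\E Z_{ij}^2\le1+o(1)$.
\begin{enumerate}
\item[(a)] We have $\|Z\|\le2+o_P(1)$, and $\|Z\|_{L^q}\le2+o(1)$ for every
fixed $q$.
\item[(b)] Suppose also that $\min_i\sum_j\E Z_{ij}^2\to1$. Let $U$ be
deterministic, with $r=O(N^{1/2-\epsilon})$ orthonormal columns for some
$\epsilon>0$. Then $U^\T Z^kU=c_k\Id+o_P(1)$ for every fixed $k$.
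\end{enumerate}
\end{lemma}

The third lemma is deterministic and is proved in Appendix~\ref{app:shrink}. It
places no condition on the number or spacing of the spikes.

\begin{lemma}\label{lem:shrink}
Consider sequences of symmetric matrices $B,Z$ and $S=U\Theta U^\T$, where
$U^\T U=\Id$ and $\Theta$ is diagonal with $\|\Theta\|\le L$ for a constant $L$.
Suppose that
\[
B=S+Z+o(1),\qquad \limsup\|Z\|\le2,\qquad
U^\T Z^kU=c_k\Id+o(1)\quad\text{for every }k.
\]
Then $\limsup\|h(B)-S\|\le1$.
\end{lemma}

\subsection{Conclusion of the proof}

Let $G$ be the matrix $A$ with its upper left block replaced by
$(\I_W/N)^{1/2}Z_g$, and put $Z=\cD(G)$. The entries of $G$ are independent,
centered and bounded by $\tO(N^{-1/2})$. The function $t\mapsto\Var g(W+t)$ is
Lipschitz with constant $4\|g\|_\infty\|g'\|_\infty=\tO(1)$. So
\eqref{eq:small} gives $\sum_j\E Z_{ij}^2\to1$ uniformly in $i$, and both parts
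of Lemma~\ref{lem:walks} apply to $Z$.

Let $S_0=(\I_W/N)^{1/2}\cD(X)$, whose norm is at most $L=M\sqrt{\I_W}$. Let
$S=U\Theta U^\T$ be the part of $S_0$ belonging to its
$r=\lceil N^{(1-\eta)/2}\rceil$ eigenvalues of largest modulus. By
\eqref{eq:small},
\[
\|S_0-S\|^2\le\|S_0\|_F^2/r=O(N^{-\eta/2}).
\]
Together with Lemma~\ref{lem:score} and $\|Z\|=O_P(1)$, this gives
$\cD(A)=S+Z+o_P(1)$.

The countably many hypotheses of Lemma~\ref{lem:shrink} thus hold in probability
for $B=\cD(A)$. Every subsequence has a further subsequence along which they all
hold almost surely. Hence $\|\cD(h(A))-S_0\|\le1+o_P(1)$. Restricting to the
$m\times n$ block and using $\hat\I\to\I_W$ in probability, we obtain
\begin{equation}\label{eq:prob}
N^{-1/2}\|\hX-X\|\le\I_W^{-1/2}+o_P(1).
\end{equation}

Finally, $|h(y)-y|\le2$ for all $y$, so $\|\hX-\tY\|\le2(N/\hat\I)^{1/2}$ and
\[
N^{-1/2}\|\hX-X\|\le2\hat\I^{-1/2}+N^{-1/2}\|\tY-X-Z_g\|+N^{-1/2}\|Z_g\|.
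\]
The first two terms on the right converge in $L^1$ by Lemma~\ref{lem:score}. The
third is bounded in $L^2$ by Lemma~\ref{lem:walks}(a). So the left side is
uniformly integrable, and \eqref{eq:prob} yields the bound in expectation. \qed

\begin{thebibliography}{BEK+14}\small

\bibitem[BBP05]{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e, \emph{Phase
transition of the largest eigenvalue for nonnull complex sample covariance
matrices}, Ann. Probab. 33 (2005), 1643--1697.

\bibitem[BEK+14]{BEKYY} A. Bloemendal, L. Erd\H os, A. Knowles, H.-T. Yau and
J. Yin, \emph{Isotropic local laws for sample covariance and generalized Wigner
matrices}, Electron. J. Probab. 19 (2014), no.~33.

\bibitem[Ber74]{Beran} R. Beran, \emph{Asymptotically efficient adaptive rank
estimates in location models}, Ann. Statist. 2 (1974), 63--74.

\bibitem[BGN12]{BGN} F. Benaych-Georges and R. R. Nadakuditi, \emph{The singular
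values and vectors of low rank perturbations of large rectangular random
matrices}, J. Multivariate Anal. 111 (2012), 120--135.

\bibitem[BLM13]{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration
Inequalities}, Oxford University Press, 2013.

\bibitem[BV13]{BV} A. Bloemendal and B. Vir\'ag, \emph{Limits of spiked random
matrices I}, Probab. Theory Related Fields 156 (2013), 795--825.

\bibitem[CHS18]{CHS} B. Collins, T. Hasebe and N. Sakuma, \emph{Free probability
for purely discrete eigenvalues of random matrices}, J. Math. Soc. Japan 70
(2018); arXiv:1512.08975.

\bibitem[Cox85]{Cox} D. D. Cox, \emph{A penalty method for nonparametric
estimation of the logarithmic derivative of a density function}, Ann. Inst.
Statist. Math. 37 (1985), 271--288.

\bibitem[Din17]{Ding} X. Ding, \emph{High dimensional deformed rectangular
matrices with applications in matrix denoising}, arXiv:1702.06975.

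\bibitem[Fel23]{Feldman} M. J. Feldman, \emph{Spectral properties of
elementwise-transformed spiked matrices}, arXiv:2311.02040.

\bibitem[FK81]{FK} Z. F\"uredi and J. Koml\'os, \emph{The eigenvalues of random
symmetric matrices}, Combinatorica 1 (1981), 233--241.

\bibitem[GD17]{GD} M. Gavish and D. L. Donoho, \emph{Optimal shrinkage of
singular values}, IEEE Trans. Inform. Theory 63 (2017), 2137--2152.

\bibitem[GL95]{GL} R. D. Gill and B. Y. Levit, \emph{Applications of the van
Trees inequality: a Bayesian Cram\'er--Rao bound}, Bernoulli 1 (1995), 59--79.

\bibitem[Hua18]{Huang} J. Huang, \emph{Mesoscopic perturbations of large random
matrices}, Random Matrices Theory Appl. 7 (2018).

\bibitem[Hyv05]{Hyv} A. Hyv\"arinen, \emph{Estimation of non-normalized
statistical models by score matching}, J. Mach. Learn. Res. 6 (2005), 695--709.

\bibitem[JCL21]{JCL} J. H. Jung, H. W. Chung and J. O. Lee, \emph{Detection of
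signal in the spiked rectangular models}, arXiv:2104.13517.

\bibitem[Lee20]{Leeb} W. Leeb, \emph{Optimal singular value shrinkage for
operator norm loss}, arXiv:2005.11807.

\bibitem[LKZ15]{LKZ} T. Lesieur, F. Krzakala and L. Zdeborov\'a, \emph{MMSE of
probabilistic low-rank matrix estimation: universality with respect to the
output channel}, 53rd Allerton Conference (2015), 680--687.

\bibitem[MRY18]{MRY} A. Montanari, F. Ruan and J. Yan, \emph{Adapting to unknown
noise distribution in matrix denoising}, arXiv:1810.02954.

\bibitem[Noi19]{Noiry} N. Noiry, \emph{Spectral measures of spiked random
matrices}, arXiv:1903.11731.

\bibitem[PWBM16]{PWBM} A. Perry, A. S. Wein, A. S. Bandeira and A. Moitra,
\emph{Optimality and sub-optimality of PCA for spiked random matrices and
synchronization}, arXiv:1609.05573.

\bibitem[Shm26]{Shmalo} Y. Shmalo, \emph{Mesoscopic rectangular spikes under
subspace local laws: outlier values and singular subspaces}, arXiv:2608.19594.

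\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:score}}\label{app:score}

Write $a,\Sigma,\beta,\I_N,\alpha$ for the quantities in \eqref{eq:fit} at
$\mu=p_W$, and $\hat\alpha=\alpha(\hat\mu)$. We take $g=\alpha^\T\phi$. For
every $\mu$,
\begin{equation}\label{eq:polyK}
\|a(\mu)\|_2\le\sqrt K,\qquad
\big\|(\Sigma(\mu)+K^{-1}\Id)^{-1}\big\|\le K,\qquad \I(\mu)\ge1/K .
\end{equation}
In particular $g,g',g''$ are bounded by $\tO(1)$.

\paragraph{Approximating the score.}
Let $\psi=-p_W'/p_W$. By \textsf{A0}, $\E\psi(W)=0$ and
$\E f'(W)=\E f(W)\psi(W)$ whenever $f$ and $f'$ are bounded. So for $z\in\R^K$
and $f=z^\T\phi$,
\[
\E\big(f(W)-\E f(W)-\psi(W)\big)^2+\frac{\|z\|_2^2}K
=z^\T(\Sigma+K^{-1}\Id)z-2a^\T z+\I_W .
\]
The minimizer is $z=\beta$. The functions $\phi_k$, $k\ge1$, span a dense
subspace of $L^2(p_W)$: if $u$ is orthogonal to all of them, the continuous
Fourier transform of $up_W$ vanishes on a dense set, so $u=0$. Hence the minimum
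tends to $0$ as $K\to\infty$. For $f=\beta^\T\phi$ it follows that
$f-\E f(W)\to\psi$ in $L^2(p_W)$. Thus $\Var f(W)$ and $\E f'(W)=a^\T\beta$ both
tend to $\I_W$, and
\begin{equation}\label{eq:pop}
\I_N\to\I_W,\qquad \E g'(W)\to1,\qquad \Var g(W)\to1/\I_W .
\end{equation}

\paragraph{Estimating the coefficients.}
Each of the functions $u=\phi_k,\ \phi_k',\ \phi_k\phi_l$ is bounded by $1$ and
$2$-Lipschitz. By \eqref{eq:small},
\[
\Big\|\int u\,d\hat\mu-\E u(W)\Big\|_{L^2}
\le\frac1{\sqrt{mn}}+\frac2{mn}\sum_{i,j}|X_{ij}|=O(N^{-\eta/2}).
\]
The same rate holds for each entry of $a(\hat\mu)-a$ and
$\Sigma(\hat\mu)-\Sigma$. By \eqref{eq:polyK}, $\alpha(\mu)$ and
$\I(\mu)^{-1/2}$ are Lipschitz in $(a(\mu),\Sigma(\mu))$, with constants
polynomial in $K$. Therefore
\begin{equation}\label{eq:coef}
\|\hat\alpha-\alpha\|_{L^2}+\|\hat\I^{-1/2}-\I_N^{-1/2}\|_{L^2}=\tO(N^{-\eta/2}).
\end{equation}
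With \eqref{eq:pop}, this proves the claim about $\hat\I$.

\paragraph{Linearizing.}
Let $f,f',f''$ be bounded by $\Lambda$. Taylor's formula for
$t\mapsto\E f(W+t)$ gives
\[
\E f(Y)=\E f(W)\,\one+\E f'(W)\,X+R,\qquad |R_{ij}|\le\Lambda X_{ij}^2/2 .
\]
Entrywise domination implies $\|R\|\le\Lambda\|X\odot X\|/2$. The map $C$
annihilates $\one$ and satisfies $\|C(B)\|\le2\|B\|$. Also
$\|\overline{Z_f}\one\|_{L^2}\le\Lambda$, by independence. Hence
\begin{equation}\label{eq:lin}
\big\|C(f(Y))-\E f'(W)\,C(X)-Z_f\big\|_{L^2}\le\Lambda\big(MN^{1/2-\eta}+1\big).
\end{equation}

Take $f=\phi_k$ in \eqref{eq:lin}, and apply Lemma~\ref{lem:walks}(a) to
$\cD(Z_{\phi_k})/\sqrt N$, choosing the worst $k$ for each $N$. This gives
$\max_{k\le K}\|C(\phi_k(Y))\|_{L^2}=O(\sqrt N)$. By \eqref{eq:coef} and
Cauchy--Schwarz,
\begin{equation}\label{eq:plug}
\E\|C(\hat g(Y))-C(g(Y))\|
\le\sum_{k\le K}\|\hat\alpha_k-\alpha_k\|_{L^2}\,\|C(\phi_k(Y))\|_{L^2}
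=o(\sqrt N).
\end{equation}
Now write
\begin{align*}
\tY-X-Z_g={}&\big[C(\hat g(Y))-C(g(Y))\big]
+\big[C(g(Y))-\E g'(W)\,C(X)-Z_g\big]\\
&+(\E g'(W)-1)\,C(X)+\overline W\one .
\end{align*}
The first three terms have expected norm $o(\sqrt N)$, by \eqref{eq:plug},
\eqref{eq:lin} and \eqref{eq:pop} respectively. The last has expected norm at
most $(\E W^2)^{1/2}$, by \textsf{A1}. \qed

\section{Proof of Lemma \ref{lem:walks}}\label{app:walks}

Put $\rho^2=\max_i\sum_j\E Z_{ij}^2$. Both parts follow from one count of walks.

\paragraph{Counting walks.}
Fix $k\ge2$ and a starting vertex $i$. Expand $\E(Z^k)_{ij}$ as a sum over walks
of length $k$, each weighted by the expected product of the entries along it.
Only walks that use each of their edges at least twice contribute.

Call a step \emph{opening} if it reaches a new vertex. The edges of the opening
steps form a tree. Call a step \emph{closing} if it is the second traversal of a
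tree edge, and \emph{extra} if it is neither opening nor closing. If there are
$s$ extra steps, there are $(k-s)/2$ steps of each other type, and at most $k$
vertices. The \emph{shape} of a walk is obtained by renaming its vertices in
order of appearance. The weight of a walk is at most $b^s\prod_e\E Z_e^2$ in
absolute value, the product being over tree edges. Summing over vertex labels,
one leaf at a time, shows that the walks of a given shape have total absolute
weight at most $b^s\rho^{k-s}$.

There are at most $\binom ks2^{k-s}k^{2s}$ shapes with $s$ extra steps. To see
this, record the type of every step and the endpoint of every extra step. The
extra steps cut the walk into $s+1$ runs, possibly empty. Within a run, match
opening and closing steps like brackets.

A matched closing step retraces its opening step. Indeed, by induction the steps
between them return to the newly opened vertex and close every edge they open,
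so only one tree edge remains to be closed there. The unmatched closing steps of
a run precede its unmatched opening steps. They traverse distinct edges of the
tree built before the run, so they form a simple path in it, which is determined
by its endpoint. The first run has no such steps. Recording $s$ more endpoints
therefore determines the shape.

Summing over $s$, we conclude that
\begin{equation}\label{eq:count}
\sum_j\big|\E(Z^k)_{ij}\big|
\le\sum_s\binom ks(2\rho)^{k-s}(k^2b)^s=(2\rho+k^2b)^k .
\end{equation}

\paragraph{Proof of (a).}
For even $k$, \eqref{eq:count} gives
$\E\|Z\|^k\le\E\operatorname{tr}Z^k\le2N(2\rho+k^2b)^k$. With
$k=2\lceil\log^2N\rceil$ this reads $\|Z\|_{L^k}\le2+o(1)$. The two claims
follow from Markov's and Jensen's inequalities.

\paragraph{Proof of (b).}
Fix $k$. By \eqref{eq:count}, the walks with $s\ge1$ have total absolute weight
$o(1)$. The walks with $s=0$ return to $i$, and have one shape for each of the
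$c_k$ balanced bracket words. Sum the weights $\prod_e\E Z_e^2$ of one such
shape leaf by leaf. Each leaf must avoid at most $k$ labels, so it contributes a
factor between $\min_l\sum_j\E Z_{lj}^2-kb^2$ and $\rho^2$. Both bounds tend to
$1$. Thus the rows of the symmetric matrix $\E Z^k-c_k\Id$ have $\ell^1$ norm
$o(1)$, uniformly in $i$, and
\begin{equation}\label{eq:mean}
\E Z^k=c_k\Id+o(1).
\end{equation}
This also holds trivially for $k=0,1$.

Next let $F(Z)=u^\T Z^kv$ for fixed unit vectors $u,v$. The Efron--Stein
inequality \cite[Theorem 3.1]{BLM} states that
\[
\Var F\le\frac12\sum_{i<j}\E\big(F(Z+\Delta_{ij})-F(Z)\big)^2,
\]
where $Z+\Delta_{ij}$ is $Z$ with the entry $Z_{ij}=Z_{ji}$ resampled. We have
$\|\Delta_{ij}\|\le2b\le1$ for large $N$. Expanding the power writes the
difference as $2^k-1$ terms of the form $x^\T\Delta_{ij}y$ or
$x^\T\Delta_{ij}R\Delta_{ij}y$. Here $x=Z^pu$ and $y=Z^qv$ do not depend on
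$(i,j)$, and $R$ is a word in $Z$ and $\Delta_{ij}$. In either case the product
of the norms of $x$, $y$ and (if present) $R$ is at most $(1+\|Z\|)^k$. Moreover,
\[
(x^\T\Delta_{ij}y)^2\le8b^2(x_i^2y_j^2+x_j^2y_i^2),\qquad
(x^\T\Delta_{ij}R\Delta_{ij}y)^2\le16b^4(x_i^2+x_j^2)\|R\|^2\|y\|_2^2 .
\]
Summing over $i<j$ and using (a) gives $\Var F=O(b^2+Nb^4)=\tO(1/N)$, uniformly
in $u,v$. Hence $\E\|U^\T(Z^k-\E Z^k)U\|_F^2=\tO(r^2/N)\to0$. Together with
\eqref{eq:mean}, this proves (b). \qed

\section{Proof of Lemma \ref{lem:shrink}}\label{app:shrink}

\paragraph{The tridiagonal model.}
Let $J_\theta=J+\theta e_0e_0^\T$. Since $\|J\|\le2$ and the perturbation has
rank one, the spectrum of $J_\theta$ outside $[-2,2]$ consists of eigenvalues,
by Weyl's theorem. An eigenvector $v$ with eigenvalue $\lambda$ satisfies
\[
v_{j-1}+v_{j+1}=\lambda v_j\quad(j\ge1),\qquad \theta v_0+v_1=\lambda v_0 .
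\]
If $|\lambda|\le2$, the recurrence has no nonzero solution in $\ell^2$. If
$|\lambda|>2$, it forces $v_j=v_0h(\lambda)^{-j}$, and the boundary equation
becomes $h(\lambda)=\theta$. So $J_\theta$ has no eigenvalue when
$|\theta|\le1$. When $|\theta|>1$ it has exactly one, $\lambda=\theta+1/\theta$,
and its unit eigenvector satisfies
\begin{equation}\label{eq:angle}
v_0^2=1-\theta^{-2},\qquad
\|vv^\T-e_0e_0^\T\|=\sqrt{1-v_0^2}=1/|\theta| .
\end{equation}

\paragraph{Comparison with the model.}
We claim that, for every continuous $f:\R\to\R$,
\begin{align}
\limsup\|f(B)U\|&\le\sup_{|\theta|\le L}\|f(J_\theta)e_0\|,\label{eq:c1}\\
\limsup\|f(B)-f(Z)-S\|
&\le\sup_{|\theta|\le L}\|f(J_\theta)-f(J)-\theta e_0e_0^\T\|.\label{eq:c2}
\end{align}
All the spectra involved eventually lie in $[-L-3,L+3]$. By the Weierstrass
theorem we may therefore assume that $f$ is a polynomial, of degree $d$ say.

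Define the Chebyshev polynomials by $q_{-1}=0$, $q_0=1$ and
$tq_j(t)=q_{j-1}(t)+q_{j+1}(t)$, so that $q_j(J)e_0=e_j$. Put $T_j=q_j(Z)U$. The
moment hypothesis gives
\begin{equation}\label{eq:orth}
T_j^\T T_l=\langle e_0,q_j(J)q_l(J)e_0\rangle\,\Id+o(1)=\delta_{jl}\Id+o(1).
\end{equation}
Let $r$ be the size of $\Theta$. On the space of square-summable sequences
$x=(x_0,x_1,\dots)$ of vectors in $\R^r$, define
\[
Tx=\sum_{j\le d}T_jx_j,\qquad
\mathcal J=J\otimes\Id,\qquad
\mathcal S=e_0e_0^\T\otimes\Theta,\qquad
\mathcal B=\mathcal J+\mathcal S=\bigoplus_{i\le r}J_{\Theta_{ii}} .
\]
Let $E:z\mapsto(z,0,0,\dots)$, so that $TE=U$, $\mathcal S=E\Theta E^\T$ and
$S=T\mathcal ST^\T$. By \eqref{eq:orth}, $\|T\|\le1+o(1)$ and
$ST=T\mathcal S+o(1)$. By the recurrence, $ZTx=T\mathcal Jx$ whenever $x_j=0$
for all $j\ge d$. Induction on $k\le d$ now gives
\[
Z^kU=T\mathcal J^kE,\qquad B^kU=T\mathcal B^kE+o(1).
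\]
The second identity proves \eqref{eq:c1}. Substituting both into a telescoping
sum, we get
\[
B^k-Z^k=\sum_{j<k}B^jU\,\Theta\,U^\T Z^{k-1-j}+o(1)
=T(\mathcal B^k-\mathcal J^k)T^\T+o(1).
\]
Hence
$f(B)-f(Z)-S=T\big(f(\mathcal B)-f(\mathcal J)-\mathcal S\big)T^\T+o(1)$. The
middle operator is a direct sum of operators of the form appearing in
\eqref{eq:c2}, which proves the claim.

\paragraph{Shrinkage.}
For $\delta>0$, let $h_\delta(y)=h(y)\min\{(|y|-2)_+/\delta,\,1\}$. This function
is continuous and vanishes on $[-2,2]$, so $h_\delta(J)=0$ and
$h_\delta(Z)=o(1)$. The operator $h_\delta(J_\theta)$ is zero for
$|\theta|\le1$. Otherwise it equals $\kappa\theta vv^\T$ with $\kappa\in[0,1]$,
and $\kappa=1$ once $|\theta|\ge h(2+\delta)$. So the norm of
$h_\delta(J_\theta)-\theta e_0e_0^\T$ never exceeds $|\theta|$, and by
\eqref{eq:angle} it equals $1$ when $|\theta|\ge h(2+\delta)$. From
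\eqref{eq:c2},
\begin{equation}\label{eq:soft}
\limsup\|h_\delta(B)-S\|\le h(2+\delta).
\end{equation}

It remains to replace $h_\delta$ by $h$. Let $Q$ be the spectral projector of
$B$ for the set $\{2<|y|<2+\delta\}$, outside which $h=h_\delta$. Put
$P=\Id-Q$. Then
\[
h(B)-PSP=Qh(B)Q+P\big(h_\delta(B)-S\big)P .
\]
This is block diagonal, so by \eqref{eq:soft} its norm is at most
$h(2+\delta)+o(1)$. Also $\|S-PSP\|\le2L\|QU\|$. The continuous function
$\omega_\delta(y)=\big(2-\big||y|-2\big|/\delta\big)_+$ is at least $1$ on the
set defining $Q$, so $\|QU\|\le\|\omega_\delta(B)U\|$. By \eqref{eq:c1},
\[
\limsup\|h(B)-S\|\le h(2+\delta)
+2L\sup_{|\theta|\le L}\|\omega_\delta(J_\theta)e_0\| .
\]
Let $\delta\downarrow0$. The first term tends to $1$. Since $\pm2$ are not
eigenvalues of $J_\theta$, the continuous functions
$\theta\mapsto\|\omega_\delta(J_\theta)e_0\|$ decrease pointwise to $0$. By
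Dini's theorem they do so uniformly on $[-L,L]$. \qed

\end{document}
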